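\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,booktabs}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\x}{\mathbf x}
\newcommand{\F}{\mathcal F}
\newcommand{\CM}{\mathrm{CM}}
\newcommand{\SC}{\mathrm{SC}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\med}{\operatorname{med}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\one}{\mathbf 1}
\allowdisplaybreaks

\title{Deterministic Strategyproof Facility Location in Every Dimension:\\
Characterizations and Optimal Ratios under $L_p$-norm Social Cost}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study deterministic strategyproof mechanisms that locate one facility in Euclidean space $\R^d$ under the $L_p$-norm social cost. Chan, Lin and Wang, and independently Hastings, proved that in the plane the coordinate-wise median (CM) has approximation ratio $\max\{\sqrt2,2^{1-1/p}\}$.

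Our first result determines the exact dimension-free ratio of CM for every $p\in[1,\infty]$. The planar formula holds in all dimensions if and only if $p_0\le p\le4$, where $p_0\approx1.44$.

Our second result extends the 1984 theorem of Kim and Roush from the plane to every dimension. With at least three agents, every continuous anonymous strategyproof mechanism is a generalized coordinate-wise median. This removes the hypotheses of unanimity, translation equivariance and bounded influence from a recent characterization of Jia.

Our third result needs no anonymity. In any dimension, a strategyproof mechanism is coordinate-wise if four agents can never overrule all the others. Hence, for finite $p$, the best ratio of any deterministic strategyproof mechanism tends to that of CM as the number of agents grows, uniformly in $d$. The constants in our first result are therefore the optimal deterministic ratios for every finite $p$.
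\end{abstract}

\section{Introduction}

In \emph{approximate mechanism design without money} \cite{PT}, a planner optimizes an objective whose input is reported by self-interested agents, and cannot use payments. In the basic example, $n$ agents report preferred locations for one facility, and each agent's cost is its distance to the facility. A mechanism is \emph{strategyproof} if no agent can lower this cost by lying. We measure efficiency by the $L_p$-norm of the vector of costs.

\paragraph{Facility Location in $\R$ and $\R^2$.}
On the line, the median has ratio $2^{1-1/p}$, which is optimal for deterministic mechanisms \cite{FSY}. In the plane, Kim and Roush \cite{KR} showed that continuous anonymous strategyproof mechanisms are generalized coordinate-wise medians. Goel and Hann-Caruthers \cite{GH} deduced that the coordinate-wise median (CM) is the best anonymous mechanism there. Chan, Lin and Wang \cite[Theorem~1]{CLW}, and independently Hastings \cite{Has}, proved that its ratio is
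\[
\beta_p:=\max\{\sqrt2,\;2^{1-1/p}\}.
\]

\paragraph{Our Study: Facility Location in $\R^d$.}
For $p=1$, Gravin and Jia \cite{GJ} showed that the ratio of CM is at most $\sqrt{6\sqrt3-8}$, and that this is tight as $d\to\infty$. Hastings \cite{Has} gave dimension-free upper bounds for all $p$, which equal $\beta_p$ at $p=2$ and $p=4$.

The closest structural work is by Jia \cite{Jia}. Jia characterized the anonymous, unanimous, translation-equivariant strategyproof mechanisms with bounded individual influence as coordinate-wise order statistics. Jia also proved that CM is optimal among anonymous mechanisms for $n\ge3$, and that in each fixed dimension it is asymptotically optimal among all deterministic mechanisms. We take up the following question.

\begin{quote}
\emph{What is the value of the optimal deterministic ratio beyond the plane, and what do strategyproof mechanisms in $\R^d$ look like when no invariance is assumed?}
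\end{quote}

\subsection{Our Contributions}

All mechanisms in this paper are deterministic. We write $\alpha_p(f)$ for the approximation ratio of $f$.

\paragraph{Coordinate-wise Median Mechanism.}
In each coordinate, CM returns the $\lceil n/2\rceil$-th smallest report. Let $\alpha_{p,d}$ be the supremum of $\alpha_p(\CM)$ in $\R^d$ over all $n$. Put $R_\infty=1+\sqrt2$, and for finite $p$ put
\begin{equation}\label{eq:R}
R_p=\sup_{0\le s\le\frac12,\ r,u\ge0}
\left(\frac{r^p+(1-2s)u^p}{(r^2+1-2r\sqrt s)^{p/2}+(1-2s)|u-1|^p}\right)^{1/p}.
\end{equation}
Let $p_0\approx1.44$ be the unique root in $(1,2)$ of $p\,\bigl(2^{p/(2p-2)}-1\bigr)^{p-1}=2$.

\begin{theorem}\label{thm:value}
For every $1\le p\le\infty$,
\[
\sup_d\alpha_{p,d}=\lim_{d\to\infty}\alpha_{p,d}=R_p .
\]
Moreover, $R_p=\beta_p$ if and only if $p_0\le p\le4$. In particular, for every $d\ge2$,
\[
\alpha_{p,d}=\begin{cases}\sqrt2,&p_0\le p\le2,\\ 2^{1-1/p},&2\le p\le4.\end{cases}
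\]
\end{theorem}

We start from the relaxation of the median constraint introduced in \cite{GJ} and extended to general $p$ in \cite{Has}. We solve it exactly and give matching profiles.

\paragraph{Anonymous Mechanisms.}
Our second result is the Kim--Roush theorem in every dimension.

\begin{theorem}\label{thm:anon}
Let $n\ge3$ and $d\ge1$. A mechanism is continuous, anonymous and strategyproof if and only if there are an orthonormal basis and constants $c_{k,0},\dots,c_{k,n}\in[-\infty,\infty]$ such that, in this basis,
\[
f_k(\x)=\med(x_{1,k},\dots,x_{n,k},c_{k,0},\dots,c_{k,n}),\qquad k=1,\dots,d.
\]
Every unanimous anonymous strategyproof mechanism with $n\ge3$ has this form.
\end{theorem}

The hypothesis $n\ge3$ is necessary for every $d\ge3$, as an example in Section~\ref{sec:anon} shows.

\paragraph{Mechanisms without Anonymity.}
Call $f$ \emph{coordinate-wise} if, in some orthonormal basis, each $f_k$ depends only on the $k$-th coordinates of the reports. Call $f$ \emph{near-unanimous} if $f(\x)=o$ whenever all but at most four agents report the same point $o$.

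\begin{theorem}\label{thm:near}
In every dimension, every near-unanimous strategyproof mechanism is coordinate-wise. In particular, for $n>4$ and finite $p$, so is every strategyproof mechanism with $\alpha_p(f)<\bigl(\frac{n-4}{4}\bigr)^{1/p}$.
\end{theorem}

\paragraph{Optimal Ratios.}
Let $\alpha^*_p(n,d)$ be the infimum of $\alpha_p(f)$ over all strategyproof mechanisms for $n$ agents in $\R^d$.

\begin{theorem}\label{thm:opt}
\emph{(a)} For all $n\ge3$, $d\ge1$ and $1\le p\le\infty$, no anonymous strategyproof mechanism has a smaller ratio than CM.

\emph{(b)} For every $1\le p<\infty$,
\[
\lim_{n\to\infty}\ \sup_{d\ge1}\ \bigl|\alpha^*_p(n,d)-\alpha_{p,d}\bigr|=0 .
\]
Thus $\alpha_p^*(n,d)\to R_p$ when $n$ and $d$ tend to infinity at any relative rate. For $p_0\le p\le4$, we have $\lim_n\alpha_p^*(n,d)=\beta_p$ in every dimension $d\ge2$.
\end{theorem}

The optimality of CM in the sense of (a), and in the sense of (b) for fixed $d$, originates with Jia \cite{Jia}. We give proofs that cover every $p$ in the stated ranges. Our additions are the value of the limit and the uniformity in $d$, which is possible because the number four in Theorem~\ref{thm:near} does not depend on $d$. Part (b) fails for $p=\infty$: a dictatorship has ratio $2$, whereas $\alpha_{\infty,3}\ge1+\sqrt{3/2}$ by the proof of Lemma~\ref{lem:lower}.

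\paragraph{Comparison.}
Table~\ref{tab} compares Theorem~\ref{thm:value} with the explicit bounds in \cite{GJ} and \cite[Theorem~3]{Has}.

\begin{table}[ht]
\centering\small
\caption{The ratio of CM over all dimensions.}\label{tab}
\begin{tabular}{lll}
\toprule
Range of $p$ & Explicit bound in earlier work & Exact value\\
\midrule
$p=1$ & $\sqrt{6\sqrt3-8}$ (tight) & the same\\
$1<p<p_0$ & $1+2^{1/p}$ & $R_p>\sqrt2$\\
$p_0\le p<2$ & $1+2^{1/p}$ & $\sqrt2$\\
$p=2,4$ & $2^{1-1/p}$ (tight) & the same\\
$2<p<4$ & $1+2^{1/p}$ & $2^{1-1/p}$\\
$p>4$ & $1+\sqrt2$ & $R_p>2^{1-1/p}$\\
\bottomrule
\end{tabular}
\end{table}

\emph{Organization.} Section~\ref{sec:prelim} gives definitions and differential identities. Section~\ref{sec:cm} proves Theorem~\ref{thm:value}. Section~\ref{sec:walls} develops a tool shared by Sections~\ref{sec:anon} and~\ref{sec:near}, which prove Theorems~\ref{thm:anon} and~\ref{thm:near}. Section~\ref{sec:opt} proves Theorem~\ref{thm:opt}.

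\subsection{Additional Related Work}

\paragraph{Characterizations.}
Moulin \cite{Mou} characterized strategyproof rules on the line. Border and Jordan \cite{BJ} obtained coordinate-wise rules in $\R^d$ for separable quadratic preferences, a larger domain in which the axes are given in advance. Lin \cite{Lin} studied two agents in $\ell_q$ spaces. That unanimity and strategyproofness imply continuity was shown in the plane by Peters, van der Stel and Storcken \cite{PSS}, and in all dimensions by Jia \cite{Jia}. We include a short proof in Lemma~\ref{lem:reg}.

\paragraph{Randomized Mechanisms.}
Randomization improves on CM in the plane \cite{Bar,CLW}. Song \cite{Song} found the exact ratio of the randomly rotated CM for $1<p<2$. We do not treat randomized mechanisms.

\section{Preliminaries}\label{sec:prelim}

Let $N=\{1,\dots,n\}$. A mechanism is a map $f:(\R^d)^n\to\R^d$. It is \emph{strategyproof} if
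\[
\|x_i-f(\x)\|\le\|x_i-f(x_i',\x_{-i})\|\qquad\text{for all }\x,\ i,\ x_i'.
\]
It is \emph{anonymous} if it is symmetric in the reports, and \emph{unanimous} if $f(z,\dots,z)=z$ for all $z$. It is \emph{equivariant} if it commutes with translations and positive dilations. We put
\[
\SC_p(\x,y)=\Bigl(\sum_i\|x_i-y\|^p\Bigr)^{1/p},\quad
\OPT_p(\x)=\min_y\SC_p(\x,y),\quad
\alpha_p(f)=\sup_\x\frac{\SC_p(\x,f(\x))}{\OPT_p(\x)},
\]
with the maximum distance for $p=\infty$. We read $0/0$ as $1$ and $c/0$ as $\infty$ for $c>0$, so a finite ratio implies unanimity.

Under a strategyproof mechanism, moving a report to the current outcome leaves the outcome unchanged. Strategyproofness is preserved when some reports are fixed. It is also preserved when a group is \emph{merged} into one agent, as one sees by changing the group's reports one at a time.

For a closed convex set $K$, let $P_K$ be the nearest-point map. Its derivative exists almost everywhere (a.e.), is symmetric, and satisfies $0\preceq DP_K\preceq I$ and $DP_K(a)(a-P_Ka)=0$. A cone $Q$ is \emph{self-dual} if $Q=\{y:\ip yq\ge0\text{ for all }q\in Q\}$. By Moreau's decomposition, a closed convex cone is self-dual exactly when
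\begin{equation}\label{eq:moreau}
P_Qv-P_Q(-v)=v\qquad\text{for all }v.
\end{equation}
A self-dual cone has nonempty interior and cannot properly contain another self-dual cone.

Derivatives are taken in the sense of distributions, and $\partial_{i,a}=\partial/\partial x_{i,a}$. We write $A_i=\partial f/\partial x_i$, a $d\times d$ matrix, and $[A,B]=AB-BA$.

\begin{lemma}\label{lem:reg}
Let $f$ be strategyproof and either unanimous or continuous. Then $f$ is Lipschitz, and each map $x_i\mapsto f(\x)$ is the nearest-point map of a closed convex set. Moreover:
\begin{enumerate}
\item[(a)] For all $i,j$, the array $\partial_{j,c}(A_i)_{ab}$ is symmetric in $a,b,c$.
\item[(b)] For $j\ne i$, $(x_j-x_i)\cdot\nabla_jA_i=0$. That is, $A_i$ is unchanged when $x_j$ moves along its ray from $x_i$.
\item[(c)] Almost everywhere, $[A_i,A_j]=0$ and $A_iA_j(x_i-x_j)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
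Put $u_i=\ip{x_i}{f}-\frac12\|f\|^2$. As in mechanism design with payments \cite{Roc}, strategyproofness says exactly that $u_i$ is convex in $x_i$ with subgradient $f(\x)$.

Every strategyproof mechanism is Lebesgue measurable, by induction on $n$. Indeed,
\[
u_1(\x)=\sup_{q\in\mathbb Q^d}\Bigl(\ip{x_1}{f(q,\x_{-1})}-\tfrac12\|f(q,\x_{-1})\|^2\Bigr)
\]
is measurable, and $f=\nabla_1u_1$ a.e. If $f$ is unanimous, start from $(z,\dots,z)$ and change the reports to $\x$ one at a time. Strategyproofness and the triangle inequality give
\begin{equation}\label{eq:diag}
\|f(\x)-z\|\le2\sum_i\|x_i-z\|.
\end{equation}
So $f$ is locally bounded under either hypothesis.

Now $A_i=\nabla_i^2u_i$ is symmetric and positive semidefinite as a distribution. Thus $\partial_{j,c}\partial_{i,a}f_b$ is symmetric in $(a,b)$ and in $(b,c)$, which is (a). The definition of $u_i$ gives
\begin{equation}\label{eq:pay}
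\partial_{i,a}\tfrac12\|f\|^2=\ip{x_i}{\partial_{i,a}f}.
\end{equation}
Computing $\partial_{j,c}\partial_{i,a}\frac12\|f\|^2$ in both orders gives $\ip{x_i-x_j}{\partial_{j,c}\partial_{i,a}f}=0$. With (a), this is (b).

Suppose that $f$ is unanimous. Use coordinates $z=x_1$ and $v_j=x_j-x_1$, and let $F_\varepsilon=f(z,z+\varepsilon v_2,\dots,z+\varepsilon v_n)$. By (b), $A_1$ is invariant under rescaling the $v_j$. Since all $A_i\succeq0$, we get $A_1\preceq\nabla_zF_\varepsilon$. By \eqref{eq:diag}, $F_\varepsilon\to z$ locally uniformly, so $A_1\preceq I$. The same holds for every $A_i$, so $f$ agrees a.e.\ with a Lipschitz map. A selection of subgradients that agrees a.e.\ with a continuous map agrees with it everywhere. Applying this to $x_1,\dots,x_n$ in turn shows that $f$ is continuous.

For continuous $f$, the map $x_i\mapsto f(\x)$ selects a nearest point of its range, and this range is its set of fixed points, hence closed. If $y$ is any nearest point to $x_i$, then $y$ is the only nearest point to each point of the open segment $(x_i,y)$. So $f(\x)=y$ by continuity. Nearest points are therefore unique, and the range is convex by the Bunt--Motzkin theorem. Hence $f$ is Lipschitz and $A_i(x_i-f)=0$ a.e.

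For (c), let $i\ne j$ and $L=\partial_{i,a}\partial_{j,b}-\partial_{i,b}\partial_{j,a}$. By (a) and \eqref{eq:pay}, $Lf=0$ and $L\|f\|^2=0$. Therefore
\[
0=\sum_c\bigl(\partial_{j,b}(f_c\,\partial_{i,a}f_c)-\partial_{j,a}(f_c\,\partial_{i,b}f_c)\bigr)=(A_iA_j)_{ab}-(A_iA_j)_{ba}.
\]
The last step uses $\operatorname{div}(gY)=\ip{\nabla g}{Y}$ for a Lipschitz $g$ and a bounded divergence-free $Y$, which follows by mollifying $Y$. Finally,
\[
A_iA_j(x_i-x_j)=A_jA_i(x_i-f)-A_iA_j(x_j-f)=0.\qedhere
\]
\end{proof}

For $d=1$, the lemma says that each report is clipped to an interval, so $f$ is strategyproof for all single-peaked preferences. Moulin's theorem \cite{Mou} then gives constants $c_S\in[-\infty,\infty]$ with
\begin{equation}\label{eq:moulin}
f(s_1,\dots,s_n)=\max_{S\subseteq N}\ \min\Bigl(c_S,\ \min_{i\in S}s_i\Bigr).
\end{equation}
If $f$ is also anonymous, it is the median of the reports and $n+1$ constants \cite{Mou}.

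\section{Coordinate-wise Median Mechanism}\label{sec:cm}

We prove Theorem~\ref{thm:value}. Lemma~\ref{lem:relax} reduces upper bounds to an inequality in two variables, and Lemma~\ref{lem:lower} gives the hard profiles. Lemmas~\ref{lem:mid} and~\ref{lem:unique} treat $p\in[2,4]$ and $p\notin[2,4]$. Write $\rho=\rho(r,s)=(r^2+1-2r\sqrt s)^{1/2}$.

\begin{lemma}[cf.\ \cite{GJ,Has}]\label{lem:relax}
We have $\alpha_{p,d}\le3$, and $\alpha_{p,d}\le1+\sqrt2$ for $p\ge2$. If $p$ is finite, $\lambda,\mu\ge0$, and
\begin{equation}\label{eq:cert}
r^p-\lambda\rho(r,s)^p\le\mu\bigl(s-\tfrac12\bigr)\qquad\text{for all }r\ge0,\ 0\le s\le1,
\end{equation}
then $\alpha_{p,d}\le\lambda^{1/p}$ for all $d$.
\end{lemma}

\begin{proof}
Normalize so that $\CM(\x)=0$ and an optimal location $z$ has $\|z\|=1$. Let $s_i=\sum_{k:\,x_{i,k}z_k>0}z_k^2$. Each $k$ occurs for at most half of the agents, so the mean of the $s_i$ is at most $\frac12$. By Cauchy--Schwarz, $\ip{x_i}{z}\le\|x_i\|\sqrt{s_i}$. Hence
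\[
\|x_i-z\|\ge\rho(\|x_i\|,s_i)\ge\sqrt{1-s_i}.
\]
So the distances to $z$ have mean at least $\frac12$ and mean square at least $\frac12$. Together with $\|x_i\|\le\|x_i-z\|+1$, this gives the first two bounds. Summing \eqref{eq:cert} over the pairs $(\|x_i\|,s_i)$ gives the third.
\end{proof}

\begin{lemma}\label{lem:lower}
The sequence $\alpha_{p,d}$ is nondecreasing in $d$, and $\lim_d\alpha_{p,d}\ge R_p\ge\beta_p$.
\end{lemma}

\begin{proof}
Adding a zero coordinate to a profile preserves its ratio, which gives monotonicity.

Let $1\le j\le d/2$, $s=j/d$ and $z=(1,\dots,1)/\sqrt d$. For each of the $d$ cyclic intervals $S\subseteq\{1,\dots,d\}$ of length $j$, place one agent at $r\one_S/\sqrt j$. Place $d-2j$ further agents at $uz$. In each coordinate at least half of the $2d-2j$ reports are zero and none is negative, so CM returns $0$.

The first $d$ agents are at distance $r$ from $0$ and at distance $\rho(r,s)$ from $z$. Comparing $0$ with $z$ gives the expression in \eqref{eq:R}, which is continuous in $s$. For $p=\infty$, take $j<d/2$, $r=\sqrt s$ and $u=1+\sqrt{1-s}$. The ratio is at least $1+(1-s)^{-1/2}$, which tends to $R_\infty$ as $s\to\frac12$.

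Finally, the choices $(s,r)=(\frac12,\sqrt2)$ and $(s,r,u)=(0,0,2)$ in \eqref{eq:R} give $R_p\ge\beta_p$.
\end{proof}

\begin{lemma}\label{lem:mid}
For $2\le p\le4$, inequality \eqref{eq:cert} holds with $\lambda=2^{p-1}$ and $\mu=2^p$.
\end{lemma}

\begin{proof}
By continuity, assume $r>0$ and $c=\sqrt s<1$. Let $F(q)=\frac12\rho^q+c^2-\frac12-(r/2)^q$. We need $F(p)\ge0$. We have $F(0)=c^2-1<0$ and $F(2)=(r/2-c)^2\ge0$. Also
\[
16F(4)=16(2r^2+1)(c-c_0)^2+\frac{r^4(7-2r^2)}{2r^2+1},\qquad c_0=\frac{r(r^2+1)}{2r^2+1}.
\]
This is nonnegative if $r^2\le\frac72$. Otherwise $r(r-1)^2>1$, so $c_0>1$. The expression is then at least its value at $c=1$, which is $8(r-1)^4+8-r^4\ge0$ by convexity. Thus $F(4)\ge0$.

If $F(p)<0$ for some $p\in(2,4)$, then $F'$ takes the signs $+,-,+$ in this order. But $F'$ is a linear combination of two exponentials, so it changes sign at most once.
\end{proof}

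\begin{lemma}\label{lem:unique}
Let $\lambda>1$ and $\mu\ge0$. Suppose that $1\le p<2$, or that $4<p<\infty$ and $\lambda\le(1+\sqrt2)^p$. Then
\[
\Psi(r,c)=r^p-\lambda\rho(r,c^2)^p-\mu c^2,\qquad r\ge0,\ 0\le c\le1,
\]
has at most one global maximizer with $c<1$. If $p<2$, $\lambda=2^{p/2}$ and $\mu=p\lambda$, such a maximizer can only be $(\sqrt2,1/\sqrt2)$.
\end{lemma}

\begin{proof}
With $\kappa=p\lambda\rho^{p-2}$, we have $\Psi_r=pr^{p-1}-\kappa(r-c)$ and $\Psi_c=\kappa r-2\mu c$. So a maximizer with $c<1$ is either $(0,0)$ or an interior point.

At an interior critical point, put $t=r/\rho$ and $y=t^{p-2}/\lambda$. The equation $\Psi_r=0$ gives
\[
c=(1-y)r,\qquad\rho^{-2}=1+t^2(1-2y).
\]
Thus $t$ determines the point. The conditions $0<c<1$ place $t$ in the interval $J=\{t>0:y<1,\ ty<1\}$. The equation $\Psi_c=0$ becomes
\[
\mu=m(t):=\frac{p\lambda}{2}\cdot\frac{\bigl(1+t^2(1-2y)\bigr)^{1-p/2}}{1-y}.
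\]
At such a point,
\[
\frac{\Psi_{rr}}\kappa=(p-1)y-1-(p-2)t^2y^2,\quad
\frac{\Psi_{rc}}\kappa=1+(p-2)t^2y,\quad
\frac{\Psi_{cc}}\kappa=-(p-2)t^2-\frac1{1-y}.
\]
Define, on $J$,
\[
G(t)=t^2\Bigl(\frac1y-(p+2)(1-y)\Bigr),\qquad\Delta(t)=\frac{(p-2)y}{1-y}\,(G(t)-1).
\]
Direct calculation gives $\det\nabla^2\Psi=\kappa^2\Delta$, together with
\[
\frac{tm'}{m}=\frac{-\Delta}{1+t^2(1-2y)},\qquad
\frac{G'}{t}=\frac{4-p}{y}-2(p+2)+p(p+2)y .
\]
So an interior maximizer has $t\in J_0:=\{t\in J:\Delta(t)\ge0\}$. We claim that $J_0$ is an initial segment of $J$.

If $1\le p<2$, then $p(4-p)\ge p+2$. So $G'\ge0$ by the AM--GM inequality, and $J_0=\{G\le1\}$ is an initial segment.

If $p>4$, then $J=(0,t_1)$, where $1<t_1=\lambda^{1/(p-1)}\le(1+\sqrt2)^{4/3}<4$. The function $G'/t$ is increasing, so $G'$ changes sign at most once, from negative to positive. Moreover, $y=1/t_1$ at $t_1$, so
\[
G(t_1)-1=(t_1-1)\bigl(t_1^2-(p+1)t_1+1\bigr)<0.
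\]
Hence $J_0=\{G\ge1\}$ is again an initial segment.

The function $m$ is analytic and nonconstant, so it strictly decreases on $J_0$. Thus there is at most one interior maximizer.

For $p<2$, the point $(0,0)$ is not a maximizer, since $\Psi(r,0)>\Psi(0,0)$ for small $r>0$. For $p>4$, expanding $\Psi(c,c)$ at $c=0$ shows that $(0,0)$ can be a maximizer only if $\mu\ge p\lambda/2=m(0+)$. In that case $m(t)=\mu$ has no solution in $J_0$.

For the last assertion, $t=\sqrt2$ gives $y=\frac12$, $m(t)=p\lambda$ and $G(t)=2-p\le1$. So it is the solution in $J_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:value}]
Lemmas~\ref{lem:relax}--\ref{lem:mid} settle $p=\infty$ and $2\le p\le4$. Consider any other $p$. For $\lambda>1$, let $\varphi(s)=\max_{r\ge0}(r^p-\lambda\rho(r,s)^p)$. This function is continuous and nondecreasing.

Take $\lambda=R_p^p$, which meets the hypothesis of Lemma~\ref{lem:unique} by Lemmas~\ref{lem:relax} and~\ref{lem:lower}. By \eqref{eq:R},
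\begin{equation}\label{eq:two}
\varphi(s)+(1-2s)\varphi(1)\le0\qquad(0\le s\le\tfrac12).
\end{equation}
Let $\ell$ be a supporting line at $\frac12$ of the least concave majorant of $\varphi$, and let $\mu\ge0$ be its slope. Then $\frac12$ lies in the convex hull of the set $\{\varphi=\ell\}$. By Lemma~\ref{lem:unique}, this set is $\{\frac12\}$ or $\{s,1\}$ with $s\le\frac12$. So \eqref{eq:two} gives $\ell(\frac12)\le0$. This proves \eqref{eq:cert}, and hence $\alpha_{p,d}\le R_p$.

It remains to compare $R_p$ with $\beta_p$. Equality holds exactly when \eqref{eq:two} holds for $\lambda=\beta_p^p$.

For $p>4$ and $\lambda=2^{p-1}$, we have $\varphi(1)=\lambda$ and $\varphi(s)\ge-\lambda(1-s)^{p/2}$. Since $1-2s>(1-s)^{p/2}$ for small $s>0$, condition \eqref{eq:two} fails.

For $p<2$, let $\lambda=2^{p/2}$ and $\mu=p\lambda$. Lemma~\ref{lem:unique} gives $\max\Psi=\max\{-\mu/2,\ \varphi(1)-\mu\}$. So \eqref{eq:cert} holds if $\varphi(1)\le\mu/2$. Conversely, the function
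\[
s\mapsto2^{p/2}-\lambda\rho(\sqrt2,s)^p+(1-2s)\varphi(1)
\]
vanishes at $\frac12$ with derivative $\mu-2\varphi(1)$. So \eqref{eq:two} fails if $\varphi(1)>\mu/2$.

Now $\varphi(1)=\lambda(\lambda^{1/(p-1)}-1)^{1-p}$, with the limiting value $1$ at $p=1$. Hence $R_p=\sqrt2$ if and only if
\[
\omega(p):=p\bigl(2^{p/(2p-2)}-1\bigr)^{p-1}\ge2 .
\]
We have $\log\omega(p)=\log p+(p-1)\,g\bigl(\frac1{p-1}\bigr)$, where $g(x)=\log(2^{(1+x)/2}-1)$ is concave. So $\log\omega$ is strictly concave. Since $\omega(1+)=\sqrt2$, $\omega(\frac32)>2$ and $\omega(2)=2$, the root $p_0$ is unique, and the condition reads $p\ge p_0$.

The last assertion of the theorem follows because $\alpha_{p,2}\ge\beta_p$, as the profiles $((1,0),(0,1))$ and $((0,0),(1,0))$ show.
\end{proof}

\section{Walls of a Strategyproof Mechanism}\label{sec:walls}

Under CM, the influence $A_i$ of agent $i$ changes only when another agent crosses a coordinate hyperplane through $x_i$. We use the Fourier transform to find the corresponding hyperplanes for any continuous strategyproof $f$.

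Fix $i\ne j$, and let $\F_j$ be the Fourier transform in $x_j$, with dual variable $\xi$. By Lemma~\ref{lem:reg}(a), $\xi_c(\F_jA_i)_{ab}$ is symmetric in $a,b,c$. Hence on $\{\xi\ne0\}$,
\begin{equation}\label{eq:gamma}
\F_jA_i=\gamma_{ij}(\x_{-j},\xi)\,\xi\xi^\top
\end{equation}
for a scalar distribution $\gamma_{ij}$. For $\chi\in C_c^\infty(\R^d\setminus\{0\})$, pairing $\gamma_{ij}$ with $\chi(\xi)$ amounts to integrating $\operatorname{tr}A_i$ against a Schwartz function of $x_j$. The result is a bounded function $\gamma_{ij}[\chi]$ of $\x_{-j}$.

Call $(\x_{-j},\xi)$ \emph{regular} if $\ip{x_k-x_i}{\xi}\ne0$ for all $k\ne i,j$.

\begin{lemma}\label{lem:wall}
Regular points are dense in $\supp\gamma_{ij}$. Let $(\x_{-j},\xi)$ be a regular point of the support, and let $H=x_i+\xi^\perp$.
\begin{enumerate}
\item[(a)] The point stays in the support when $x_i$ is moved within $H$ and each $x_k$, $k\ne i,j$, is moved within its open side of $H$.
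\item[(b)] For all small enough open neighborhoods $\Omega$ of $\x_{-j}$ and $V$ of $\xi$, there is $\chi\in C_c^\infty(V)$ such that, on $\Omega$, $\gamma_{ij}[\chi]$ depends only on $x_i$ and is not a.e.\ zero.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\gamma=\gamma_{ij}$. Lemma~\ref{lem:reg}(a) and \eqref{eq:gamma} give
\[
\xi_a\partial_{k,c}\gamma=\xi_c\partial_{k,a}\gamma\qquad(k\ne j).
\]
For $k=i$, this says that $\gamma$ is invariant under moving $x_i$ orthogonally to $\xi$. For $k\ne i,j$, combining it with Lemma~\ref{lem:reg}(b) gives
\[
r_k\nabla_k\gamma=0,\qquad r_k:=\ip{x_k-x_i}{\xi}.
\]
So $\gamma$ is locally independent of $x_k$ where $r_k\ne0$. This proves (a) and (b).

Suppose that, near some point, $\supp\gamma\subseteq\{r_k=0\}$. Locally $\gamma$ has finite order, so $r_k^m\gamma=0$ for some $m\ge1$. Applying $\xi\cdot\nabla_k$ gives $r_k^{m-1}\gamma=0$. By induction $\gamma=0$ there. Hence each set $\{r_k\ne0\}$ is open and dense in the support, and so is their intersection.
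\end{proof}

We call such a hyperplane $H$, together with the side assigned to each $k\ne i,j$, a \emph{wall for $(i,j)$}.

Since $f$ is Lipschitz, $\gamma_{ij}$ is a continuous function of $(x_k)_{k\ne i,j}$ with values in distributions of $(x_i,\xi)$. Fixing or merging agents other than $i,j$ is therefore a substitution in $\gamma_{ij}$. Near a regular point, the substitution leaves this distribution of $(x_i,\xi)$ unchanged.

\section{Anonymous Mechanisms}\label{sec:anon}

We prove Theorem~\ref{thm:anon}. Lemma~\ref{lem:tangent} shows that a few agents with nearby reports behave as in an equivariant mechanism. Lemmas~\ref{lem:maj} and~\ref{lem:three} classify such mechanisms for three agents. We then show that any two walls are parallel or orthogonal.

We begin with two agents. An equivariant strategyproof $h$ has the form
\begin{equation}\label{eq:cone}
h(v_1,v_2)=v_2+P_Q(v_1-v_2)
\end{equation}
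for a closed convex cone $Q$, by Lemma~\ref{lem:reg}. By \eqref{eq:moreau}, $h$ is anonymous exactly when $Q$ is self-dual. Conversely, for self-dual $Q$ this formula is strategyproof for agent~1, and hence for agent~2. The circular cone $\{(y,t):t\ge\|y\|\}$ thus shows that Theorem~\ref{thm:anon} fails for $n=2$ and $d\ge3$.

\begin{lemma}\label{lem:tangent}
Let $f$ be continuous, anonymous and strategyproof, let $2\le k\le n$, and write $w=(x_{k+1},\dots,x_n)$. For a.e.\ $(z,w)$ there is an anonymous equivariant strategyproof $k$-agent mechanism $h$ such that, for a.e.\ $(v_2,\dots,v_k)$,
\[
A_1(z,z+v_2,\dots,z+v_k,w)=CH_1=H_1C,\qquad H_1=\frac{\partial h}{\partial v_1}(0,v_2,\dots,v_k).
\]
Here $C\succeq0$ is the derivative of $y\mapsto f(y,\dots,y,w)$ at $z$.
\end{lemma}

\begin{proof}
Denote the left-hand side by $M(z,v_2,\dots,v_k,w)$, and put
\[
g_\varepsilon(v)=\varepsilon^{-1}\bigl(f(z+\varepsilon v_1,\dots,z+\varepsilon v_k,w)-f(z,\dots,z,w)\bigr).
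\]
By Lemma~\ref{lem:reg}(b), $\partial g_\varepsilon/\partial v_1=M(z+\varepsilon v_1,v_2-v_1,\dots,v_k-v_1,w)$. Translation is continuous in $L^1_{\rm loc}$. So along a sequence $\varepsilon\to0$, this converges for a.e.\ $(z,w,v)$ to $M(z,v_2-v_1,\dots,v_k-v_1,w)$. By anonymity the other partial derivatives converge too.

For a.e.\ $(z,w)$, the uniformly Lipschitz maps $g_\varepsilon$ thus converge to a symmetric map $g$ with $g(0)=0$. The matrices $G_i=\partial g/\partial v_i$ are symmetric and positive semidefinite, commute, and satisfy $G_iG_j(v_i-v_j)=0$. They are invariant under dilations and common translations of $v$. Hence $g$ is positively homogeneous, and $g(v_1+y,\dots,v_k+y)=g(v)+Cy$. So $\sum_iG_i=C$, and each $G_i$ commutes with $C$ and vanishes on $\ker C$.

Let $C^+$ be the pseudoinverse of $C$. Let $h_0$ project the reports to $\ker C$ and take their coordinate-wise maximum in an orthonormal basis of $\ker C$. Then $h=C^+g+h_0$ is anonymous and equivariant. Its partial derivatives $H_i$ are symmetric and positive semidefinite, and
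\[
G_1=CH_1=H_1C,\qquad\sum_iH_i=I,\qquad H_iH_j(v_i-v_j)=0.
\]
Euler's identity gives $h=\sum_jH_jv_j$, so $H_i(v_i-h)=\sum_jH_iH_j(v_i-v_j)=0$. Therefore $\ip{v_i}{h}-\frac12\|h\|^2$ has gradient $h$ in $v_i$ and is convex in $v_i$. So $h$ is strategyproof.
\end{proof}

For the next two lemmas, let $f$ be an anonymous equivariant strategyproof mechanism for three agents. Write
\[
f(v,0,0)=P_Kv,\qquad X=DP_K,\qquad M(a,b)=A_1(0,a,b),
\]
where $K$ is a closed convex cone. Then $M(a,b)=M(b,a)$, and $M$ is homogeneous of degree zero in each argument. Since $f(y,y,b)=y+P_K(b-y)$, Lemma~\ref{lem:tangent} with $k=2$ and \eqref{eq:cone} give, for a.e.\ $b$, a self-dual cone $Q_b$ with
\begin{equation}\label{eq:M}
M(a,b)=(I-X(b))\,(I-DP_{Q_b}(a))\qquad\text{for a.e.\ }a.
\end{equation}
The two factors commute. With \eqref{eq:moreau} and the symmetry of $M$, we get, a.e.,
\begin{equation}\label{eq:flip}
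M(a,b)+M(-a,b)=I-X(b),\qquad[M(a,b),X(a)]=0.
\end{equation}

\begin{lemma}\label{lem:maj}
If $K=\{0\}$, then $f$ is coordinate-wise.
\end{lemma}

\begin{proof}
Here $M(a,b)=I-DP_{Q_b}(a)$. So for a.e.\ $(a,b)$,
\begin{equation}\label{eq:rel}
a\in Q_b\iff M(a,b)=0\iff b\in Q_a.
\end{equation}
At the profile $(0,a,-c)$, the identity $A_1+A_2+A_3=I$ and \eqref{eq:flip} give $M(a,c)=M(a,a+c)+M(a+c,c)$. By homogeneity, for each $t\in(0,1)$ and a.e.\ $(a,c)$,
\begin{equation}\label{eq:add}
M(a,c)=M(a,b_t)+M(b_t,c),\qquad b_t=(1-t)a+tc.
\end{equation}

\emph{Step 1: for a.e.\ $b$, we have $Q_c=Q_b$ for a.e.\ $c\in Q_b$.}
Call an open ball $B$ \emph{heavy} if $Z_B=\{b:B\subseteq Q_b\}$ has positive measure. Discarding countably many null sets, for a.e.\ $b$ every rational ball contained in $Q_b$ is heavy.

Let $B$ be heavy. By \eqref{eq:rel}, for a.e.\ $c\in B$ the closed convex set $Q_c$ contains all density points of $Z_B$. So it contains a fixed ball $B'$ in their convex hull, and $M=0$ a.e.\ on $B\times B'$.

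Fix $c_0\in B$. Choose $\delta>0$ such that $c'=c+\delta(c-b')\in B$ for all $b'\in B'$ and all $c$ near $c_0$. As $c$ lies between $b'$ and $c'$, equation \eqref{eq:add} and $M\succeq0$ give $M(c,c')=0$ a.e. Thus for a.e.\ $c$ near $c_0$, the cone $Q_c$ contains both $B'$ and $c+\delta(c-B')$. By convexity it contains $c+\frac{\delta}{1+\delta}(B'-B')$, a ball of fixed radius about $c$. Hence $M=0$ a.e.\ near $(c_0,c_0)$.

For a.e.\ $b$, this applies to every $c_0$ in the interior of $Q_b$. Subdividing segments and using \eqref{eq:add} with rational $t$, we get $M=0$ a.e.\ on $Q_b\times Q_b$. So $Q_b\subseteq Q_c$ for a.e.\ $c\in Q_b$, and self-duality gives equality. Call such $b$ \emph{good}.

\emph{Step 2: if $b$ is good, then $Q=Q_b$ is an orthant.}
Let $Y=I-DP_Q$ and $\nu(a)=a-P_Qa$, so that $Y(a)\nu(a)=\nu(a)$. By Step~1 and \eqref{eq:add},
\[
Y(a)+Y(c)=M(a,c)\preceq I
\]
for a.e.\ $(a,c)$ whose segment meets the interior of $Q$. It follows that $Y(c)\nu(a)=0$, and so $\nu(a)\perp\nu(c)$. By continuity this holds for all such $(a,c)$.

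Let $q,q'$ be boundary points of $Q$ with unique outer unit normals $e\ne e'$. Their midpoint is interior, since otherwise one hyperplane would support $Q$ at both points. Taking $a=q+\varepsilon e$ and $c=q'+\varepsilon e'$ for small $\varepsilon>0$ gives $e\perp e'$. A closed convex set with interior is the intersection of its supporting half-spaces at points with a unique normal \cite[Theorem~18.8]{Rock}. So $Q$ is cut out by half-spaces with pairwise orthogonal normals. Being self-dual, it is an orthant of an orthonormal basis.

\emph{Step 3.} Let $b'$ also be good. For a.e.\ $a\in Q$ and $c\in Q_{b'}$, the symmetry of $M$ gives $DP_Q(c)=DP_{Q_{b'}}(a)$. So $DP_Q$ is a.e.\ constant on $Q_{b'}$. Hence $Q_{b'}$ lies in one orthant of the same basis, and it equals that orthant by self-duality. Thus $M$ is diagonal a.e.\ in this basis.
\end{proof}

\begin{lemma}\label{lem:three}
For any $K$, there is an orthonormal basis in which each coordinate of $f$ is the minimum, the median or the maximum of that coordinate of the reports.
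\end{lemma}

\begin{proof}
If $v\in K$, then $f(v,0,0)=v$. So $f(v,v,0)=v$, that is, $P_K(-v)=0$.

By \eqref{eq:flip}, $\sum_{\pm,\pm}M(\pm a,\pm b)=2I-X(b)-X(-b)$. The left side is symmetric in $a$ and $b$, so $X(b)+X(-b)$ is a constant symmetric matrix $\Pi$. Integrating gives $P_Kv-P_K(-v)=\Pi v$. Thus $\Pi$ fixes $K$ and maps into its span. It is therefore the orthogonal projection onto this span, and $X=\Pi X\Pi$.

By \eqref{eq:flip}, $\Pi M(a,b)\Pi$ commutes with $X(a)$. Likewise $\Pi M(-a,b)\Pi$ commutes with $X(-a)=\Pi-X(a)$, and hence with $X(a)$. Their sum is $\Pi-X(b)$. So $[X(a),X(b)]=0$ for a.e.\ $(a,b)$, and the essential range of $X$ has a common orthonormal eigenbasis.

In this basis $P_K$ acts coordinate-wise, and $K$ contains no line. After reordering and changing signs, $K$ is generated by basis vectors $e_1,\dots,e_m$.

Fix $k\le m$. If $f(\x)=y$, then $f(x_i,y,y)=y$, so $P_K(x_i-y)=0$. Therefore
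\begin{equation}\label{eq:above}
f_k(\x)\ge\max_ix_{i,k}.
\end{equation}
Put $a=x_2-x_1$ and $b=x_3-x_1$. By \eqref{eq:flip}, the derivative of $f(\x)+f(-\x)$ in $x_1$ is
\[
M(a,b)-M(-a,-b)=X(-a)-X(b).
\]
This matrix is diagonal, with $k$-th entry $\one[a_k<0]-\one[b_k>0]$. That entry is also the derivative of $\max_ix_{i,k}-\min_ix_{i,k}$ in $x_{1,k}$. By anonymity,
\[
f_k(\x)+f_k(-\x)=\max_ix_{i,k}-\min_ix_{i,k}.
\]
So \eqref{eq:above}, applied to $\x$ and $-\x$, is an equality.

Since each $A_i$ is symmetric, the last $d-m$ coordinates of $f$ depend only on the last $d-m$ coordinates of the reports. They form a mechanism to which Lemma~\ref{lem:maj} applies. So $f$ is coordinate-wise. By Moulin's theorem and equivariance, each coordinate is an order statistic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:anon}]
The displayed mechanisms are continuous and anonymous. They are strategyproof because each report is projected onto a box.

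Conversely, let $f$ be continuous, anonymous and strategyproof. Apply Lemma~\ref{lem:tangent} with $k=3$, and then Lemma~\ref{lem:three}. In the basis of $h$, the matrix $H_1$ is diagonal, and its $k$-th entry indicates that agent~1 has a prescribed rank in coordinate $k$. Each $e_ke_k^\top$ occurs as a value of $H_1$ on an open set, so $C$ is diagonal too. Hence for a.e.\ $\x_{-3}$, as a function of $x_3$,
\begin{equation}\label{eq:step}
A_1=\sum_{e\in E}\lambda_e\,ee^\top\,\one[\ip{x_3-x_1}{e}>0].
\end{equation}
Here the orthonormal set $E$ and the numbers $\lambda_e>0$ depend on $\x_{-3}$. Away from the origin, the Fourier support of this function is the union of the lines $\R e$, $e\in E$. The same holds for $A_2$, with hyperplanes through $x_2$.

Let $H,H'$ be non-parallel walls. By anonymity, we may take $H$ to be a wall for $(1,3)$ and $H'$ a wall for $(2,3)$. Choose $x_1\in H$ on its assigned side of $H'$, and $x_2\in H'$ on its assigned side of $H$. Choose each of $x_4,\dots,x_n$ on both of its assigned sides.

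Lemma~\ref{lem:wall} gives a nonzero function of $x_1$ and a nonzero function of $x_2$. Their product is nonzero on a set of positive measure. So there is an arbitrarily small perturbation of $\x_{-3}$ with the following properties:
\begin{itemize}
\item as functions of $x_3$, both $A_1$ and $A_2$ have the form \eqref{eq:step}, and they commute a.e.;
\item $A_1$ jumps across a hyperplane $L=x_1+e^\perp$ arbitrarily close to $H$;
\item $A_2$ jumps across a hyperplane $L'=x_2+e'^\perp$ arbitrarily close to $H'$.
\end{itemize}
In particular $x_1\notin L'$ and $x_2\notin L$. So $L$ is the only hyperplane through $x_1$ that contains $L\cap L'$, and likewise for $L'$ and $x_2$.

Near a generic point of $L\cap L'$, therefore, $A_1$ jumps only across $L$ and $A_2$ jumps only across $L'$. The alternating sum of the identities $[A_1,A_2]=0$ over the four wedges gives $[ee^\top,e'e'^\top]=0$. So $e\perp e'$, and in the limit $H\perp H'$.

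Thus the normals of all walls lie on the axes of one orthonormal basis. By the density statement in Lemma~\ref{lem:wall}, so does every $\xi$ in $\supp\gamma_{13}$. By \eqref{eq:step}, $A_1$ is then diagonal a.e., and by anonymity so is every $A_i$. Hence $f$ is coordinate-wise, and Moulin's theorem gives the formula. The last assertion follows from Lemma~\ref{lem:reg}.
\end{proof}

\section{Mechanisms without Anonymity}\label{sec:near}

We prove Theorem~\ref{thm:near}. Lemma~\ref{lem:orth} compares walls for disjoint pairs of agents. Lemma~\ref{lem:many} shows that near-unanimity supplies enough pairs.

\begin{lemma}\label{lem:orth}
Let $f$ be continuous and strategyproof. Let $H$ be a wall for $(1,2)$ with agents $3,4$ on the same side. Let $H'$ be a wall for $(3,4)$ with agents $1,2$ on the same side. Then $H$ and $H'$ are parallel or orthogonal.
\end{lemma}

\begin{proof}
Suppose not. Choose $z\in H$ on the side of $H'$ assigned to $1,2$. Choose $z'\in H'$ on the side of $H$ assigned to $3,4$. Fix every other agent on both of its assigned sides, and omit these agents from the notation.

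Apply $[A_1,A_3]=0$ at the profile $(y,y+\delta a,y',y'+\varepsilon a')$. By Lemma~\ref{lem:reg}(b),
\[
\bigl[A_1(y,y+a,y',y'+\varepsilon a'),\ A_3(y,y+\delta a,y',y'+a')\bigr]=0\qquad\text{a.e.}
\]
Let $\varepsilon\to0$ with $\delta$ fixed. The first matrix is a bounded derivative of a locally uniformly convergent family of maps, so it converges weak-$*$ in $L^\infty$. The second matrix does not change. Next let $\delta\to0$ in the same way. We obtain
\[
\bigl[A_1(y,x_2,y',y'),\ A_3(y,y,y',x_4)\bigr]=0\qquad\text{for a.e.\ }(y,y',x_2,x_4),
\]
where the two derivatives are those of the corresponding merged mechanisms.

The variables $x_2$ and $x_4$ are now separated. For a.e.\ $(y,y')$, their Fourier transforms satisfy, by \eqref{eq:gamma},
\[
[\xi\xi^\top,\xi'\xi'^\top]\ \gamma_{12}(\xi)\otimes\gamma_{34}(\xi')=0.
\]
The commutator is nonzero near any pair of normals of $H$ and $H'$. So $\gamma_{12}[\chi]\,\gamma_{34}[\chi']=0$ a.e.\ whenever $\chi$ and $\chi'$ are supported near such normals.

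By Lemma~\ref{lem:wall}, we can choose $\chi$ and $\chi'$ so that, near $(z,z')$, the first factor is a nonzero function of $y$ alone and the second is a nonzero function of $y'$ alone. This is a contradiction.
\end{proof}

For $\chi\in C_c^\infty(\R^d\setminus\{0\})$, let $\chi(D_j)$ be the Fourier multiplier $\chi$ acting in $x_j$. It is convolution with a Schwartz function of integral zero, so it maps Lipschitz functions to bounded continuous functions. We also use a standard form of Liouville's theorem: a bounded function whose Fourier transform is supported in a hyperplane $v^\perp$ is constant in the direction $v$.

Now let $f$ be near-unanimous and strategyproof. It is continuous by Lemma~\ref{lem:reg}. For $T\subseteq N$, let $f^T(\x_T,o)$ be the mechanism in which all agents outside $T$ are merged into one agent reporting $o$. For $T=N$ the report $o$ is ignored.

By a \emph{double cone} we mean an open subset of $\R^d\setminus\{0\}$ that is closed under nonzero scalings. Call a vector $e\ne0$ \emph{active for $T$} if, for every double cone $U\ni e$, there is $j\in T$ such that $\F_jf^T$ does not vanish on $\{\xi\in U\}$.

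\begin{lemma}\label{lem:many}
Let $T$ be a minimal set for which $e$ is active. Then $|T|\ge5$. For all distinct $i,j\in T$ and every double cone $U\ni e$, there is a wall for $(i,j)$ with normal in $U$ that separates $T\setminus\{i,j\}$ from $N\setminus T$.
\end{lemma}

\begin{proof}
If $|T|\le4$, then $f^T=o$, and no vector is active for $T$. So $|T|\ge5$. By minimality, we may shrink $U$ so that $\F_kf^{T'}$ vanishes over $U$ whenever $k\in T'\subsetneq T$.

Let $j\in T$ be such that $\F_jf^T$ does not vanish over $U$. Choose $\chi\in C_c^\infty(U)$ with $g=\chi(D_j)f^T\not\equiv0$. For any $i\in T\setminus\{j\}$, the restriction of $g$ to $x_i=o$ is $\chi(D_j)f^{T\setminus\{i\}}=0$. Hence
\begin{equation}\label{eq:dep}
g\text{ is not independent of }x_i.
\end{equation}
By Lemma~\ref{lem:reg}(a), $\F_i\F_jg$ is supported where the two dual variables are parallel. So $\F_ig$ is supported over $U\cup\{0\}$. If $\F_if^T$ vanished over $U$, then $\F_ig$ would be supported over $\{0\}$. Liouville's theorem would then contradict \eqref{eq:dep}. So every member of $T$ can play the role of $j$.

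By \eqref{eq:dep}, for all distinct $i,j\in T$ the distribution $\gamma_{ij}$ of $f^T$ does not vanish over $U$. Lemma~\ref{lem:wall} gives a wall of $f^T$ with normal in $U$. It is a wall of $f$, with $N\setminus T$ on the side of $o$.

If some $k\in T\setminus\{i,j\}$ were on that side too, we could move $x_k$ to $o$ by Lemma~\ref{lem:wall}(a). Then $\F_jf^{T\setminus\{k\}}$ would not vanish over $U$, contrary to the choice of $U$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:near}]
Let $e,e'$ be active for $N$, and choose minimal sets $T,T'$ for them. If $|T\cap T'|\ge4$, choose distinct $i,j,k,l$ in $T\cap T'$. Otherwise, since $|T|,|T'|\ge5$, choose distinct $i,j\in T\setminus T'$ and distinct $k,l\in T'\setminus T$.

In both cases, Lemma~\ref{lem:many} gives walls for $(i,j)$ and $(k,l)$ that meet the hypothesis of Lemma~\ref{lem:orth}. Their normals can be taken arbitrarily close in direction to $e$ and $e'$. So $e$ and $e'$ are parallel or orthogonal. Hence there is an orthonormal basis such that every $\F_jf$ is supported over the union of its axes.

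Let $\chi\in C_c^\infty(\R^d\setminus\{0\})$ have support meeting no axis except possibly the $k$-th, and let $g=\chi(D_j)f$. Liouville's theorem gives $\partial_{j,b}g=0$ for $b\ne k$. By the symmetry of $A_j$, also $\partial_{j,k}g_b=\partial_{j,b}g_k=0$. So $g_b$ is independent of $x_j$. Since $\chi$ vanishes near $0$, this forces $g_b=0$ for $b\ne k$.

It follows that $\chi(D_j)$ annihilates the off-diagonal entries of every $A_i$. By a partition of unity, their transforms $\F_j$ are supported over $\{0\}$. So these entries are independent of each $x_j$, and are constant. They are zero because $f$ does not depend on $x_i$ when all other agents report $0$. Thus $f$ is coordinate-wise.

Finally, let $f$ be strategyproof but not near-unanimous. Then $f(\x)=y\ne o$ for a profile in which at most four agents differ from $o$. Move those agents to $y$, which keeps the outcome. The social cost is at least $(n-4)^{1/p}\|y-o\|$, and the optimum is at most $4^{1/p}\|y-o\|$. So $\alpha_p(f)\ge(\frac{n-4}4)^{1/p}$.
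\end{proof}

\section{Optimal Approximation Ratios}\label{sec:opt}

We prove Theorem~\ref{thm:opt} by transferring a hard profile for CM to any coordinate-wise mechanism. The use of reflections and convexity follows Goel and Hann-Caruthers \cite{GH}.

\begin{proof}[Proof of Theorem~\ref{thm:opt}]
Fix a profile $\x^0$ in $\R^d$ with $\CM(\x^0)=0$ and $\OPT_p(\x^0)>0$. Reflect its coordinates so that the convex function $\SC_p(\x^0,\cdot)$ has a subgradient at $0$ with no positive entry. Then
\begin{equation}\label{eq:mono}
\SC_p(\x^0,y)\ge\SC_p(\x^0,0)\qquad\text{whenever all }y_k\le0.
\end{equation}
In each coordinate, at most half of the reports are positive.

Let $f$ be a unanimous coordinate-wise strategyproof mechanism for $n$ agents. Conjugating $f$ by a similarity preserves its ratio. So we may assume that its basis is the standard one, and that a cube centered at $0$ contains $\x^0$ and avoids the finite constants in \eqref{eq:moulin}. On this cube,
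\[
f_k(\x)=\max_{S\in\mathcal W_k}\min_{i\in S}x_{i,k},
\]
where $\mathcal W_k$ is a nonempty upward-closed family of nonempty subsets of $N$. Reflecting the $k$-th axis replaces $\mathcal W_k$ by $\{S:N\setminus S\notin\mathcal W_k\}$. So we may assume $|\mathcal W_k|\le2^{n-1}$ for all $k$. Note that
\begin{equation}\label{eq:lose}
f_k(\x)\le0\qquad\text{if }T_k:=\{i:x_{i,k}>0\}\notin\mathcal W_k.
\end{equation}

(a) An anonymous strategyproof $f$ with finite ratio is coordinate-wise by Theorem~\ref{thm:anon}. Each $\mathcal W_k$ is then given by a threshold on $|S|$, and the threshold exceeds $n/2$. If $\x^0$ has $n$ agents, \eqref{eq:lose} and \eqref{eq:mono} show that $f$ costs at least $\SC_p(\x^0,0)$ on $\x^0$. So $\alpha_p(f)\ge\alpha_p(\CM)$.

(b) CM gives $\alpha_p^*(n,d)\le\alpha_{p,d}\le3$. For $n>4(3^p+1)$, every strategyproof mechanism with ratio at most $3$ is coordinate-wise by Theorem~\ref{thm:near}, whatever $d$ is. It therefore suffices to bound the ratio of a mechanism $f$ as above.

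Let $\delta_k(T)$ be the least number of elements whose removal takes $T$ out of $\mathcal W_k$. This function is nondecreasing and changes by at most one when an element is added. For a uniformly random $T\subseteq N$, the Efron--Stein inequality gives $\operatorname{Var}\delta_k\le n/4$. Since $\Pr[\delta_k=0]\ge\frac12$, we get $\mathbb E\,\delta_k\le\sqrt{n/2}$.

Draw $n$ reports independently and uniformly from the entries of $\x^0$. Each $T_k$ contains the agents independently with probability at most $\frac12$. By monotonicity, $\mathbb E\sum_k\delta_k(T_k)\le d\sqrt{n/2}$.

By Markov's inequality and the law of large numbers, some draw has $\sum_k\delta_k(T_k)\le2d\sqrt n$ and has empirical frequencies within $o(1)$ of those of $\x^0$. Move the agents counted by the $\delta_k$ to the origin. By \eqref{eq:lose}, the outcome on the resulting profile lies in the cube and has no positive coordinate.

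The average $p$-th power cost of this profile converges, uniformly on the cube, to that of $\x^0$. By \eqref{eq:mono},
\[
\alpha_p(f)\ge\frac{\SC_p(\x^0,0)}{\OPT_p(\x^0)}-o(1),
\]
where the error depends only on $n$, $p$ and $\x^0$. The same bound holds for coordinate-wise mechanisms in any higher dimension, since we can set the extra coordinates of all reports to zero.

Given $\varepsilon>0$, choose $d_0$ with $\alpha_{p,d_0}>R_p-\varepsilon$. For each $d\le d_0$, choose a profile on which CM has ratio above $\alpha_{p,d}-\varepsilon$. For $d>d_0$, use the profile chosen for $d_0$. Only finitely many profiles are involved. So for all large $n$, we have $\alpha_p^*(n,d)\ge\alpha_{p,d}-3\varepsilon$ for every $d$. The remaining assertions follow from Theorem~\ref{thm:value}.
\end{proof}

\section{Conclusion}

We determined the optimal dimension-free ratio of deterministic strategyproof mechanisms for every finite $p$, and the optimal ratio in each dimension for $p_0\le p\le4$. We also characterized all continuous anonymous strategyproof mechanisms with at least three agents, and showed that near-unanimous ones are coordinate-wise in every dimension.

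Three questions are left open. First, for fixed $d\ge3$ and finite $p\notin[p_0,4]$, the optimal ratio is $\alpha_{p,d}$, but we have computed only its limit in $d$. Second, we do not know the least number that can replace four in Theorem~\ref{thm:near}. Third, our arguments give no lower bounds for randomized mechanisms, which were asked for in \cite{CLW}.

\begin{thebibliography}{99}\small

\bibitem{Bar} Z.~Barak. Facility location mechanism design: Breaking the deterministic barrier. arXiv:2605.24750, 2026.

\bibitem{BJ} K.~C. Border and J.~S. Jordan. Straightforward elections, unanimity and phantom voters. \emph{Review of Economic Studies}, 50:153--170, 1983.

\bibitem{CLW} H.~Chan, J.~Lin, and C.~Wang. Strategyproof mechanisms for Euclidean facility location problems under $L_p$-norm social cost. arXiv:2606.08621, 2026.

\bibitem{FSY} I.~Feigenbaum, J.~Sethuraman, and C.~Ye. Approximately optimal mechanisms for strategyproof facility location: Minimizing $L_p$ norm of costs. \emph{Mathematics of Operations Research}, 42:434--447, 2017.

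\bibitem{GH} S.~Goel and W.~Hann-Caruthers. Optimality of the coordinate-wise median mechanism for strategyproof facility location in two dimensions. \emph{Social Choice and Welfare}, 61:11--34, 2023.

\bibitem{GJ} N.~Gravin and J.~Jia. Approximation guarantees of median mechanism in $\R^d$. In \emph{STOC}, 2025.

\bibitem{Has} J.~Hastings. Strategic facility location with $p$-norm social costs. arXiv:2606.12187, 2026.

\bibitem{Jia} J.~Jia. Strategyproof aggregation in Euclidean spaces: Rigidity and median optimality. arXiv:2609.19394, 2026.

\bibitem{KR} K.~H. Kim and F.~W. Roush. Nonmanipulability in two dimensions. \emph{Mathematical Social Sciences}, 8:29--43, 1984.

\bibitem{Lin} J.~Lin. Nearly complete characterization of 2-agent deterministic strategyproof mechanisms for single facility location in $L_p$ space. arXiv:2011.13133, 2020.

\bibitem{Mou} H.~Moulin. On strategy-proofness and single peakedness. \emph{Public Choice}, 35:437--455, 1980.

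\bibitem{PSS} H.~Peters, H.~van der Stel, and T.~Storcken. Range convexity, continuity, and strategy-proofness of voting schemes. \emph{Zeitschrift f\"ur Operations Research}, 38:213--229, 1993.

\bibitem{PT} A.~D. Procaccia and M.~Tennenholtz. Approximate mechanism design without money. \emph{ACM Transactions on Economics and Computation}, 1(4), 2013.

\bibitem{Roc} J.-C. Rochet. A necessary and sufficient condition for rationalizability in a quasi-linear context. \emph{Journal of Mathematical Economics}, 16:191--200, 1987.

\bibitem{Rock} R.~T. Rockafellar. \emph{Convex Analysis}. Princeton University Press, 1970.

\bibitem{Song} Z.~Song. The exact approximation ratio of uniformly rotated coordinate-wise median in the Euclidean plane. arXiv:2609.18152, 2026.

\end{thebibliography}
\end{document}
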